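# Integral cohomology rings of Peterson and regular nilpotent Hessenberg varieties in all Lie types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harada, Horiguchi and Masuda gave a presentation of the rational equivariant cohomology ring of the Peterson variety. We present the cohomology ring of every regular nilpotent Hessenberg variety, in every Lie type, over the integers with only the bad primes inverted. In type A this means over $\mathbb Z$. The equivariant relations are given in closed form for all Peterson varieties and for all regular nilpotent Hessenberg varieties of type A. The coefficient ring is optimal. With no prime inverted, we identify the cohomology ring with the Weyl group invariants in the integral cohomology of the regular semisimple Hessenberg variety.

## 1. Introduction

### 1.1 Notation

Let $\Phi\supset\Phi^+\supset\Delta$ be an irreducible root system with Weyl group $W$. (Reducible systems give products of the varieties below.) Let $G=GL_n(\mathbb C)$ in type $A_{n-1}$. In the other types let $G$ be the adjoint group and $n$ its rank. Fix $T\subset B\subset G$. For $K\subset\Delta$ we use the standard notation $W_K,\Phi_K,P_K$.

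Let $\sigma:\mathbb C^*\to T$ be a cocharacter with $\langle\alpha,\sigma\rangle=1$ for all $\alpha\in\Delta$. For $GL_n$ take $\sigma(z)=\operatorname{diag}(1,z^{-1},\dots,z^{1-n})$. Put $s=d\sigma(1)\in\mathfrak t$, and let $N=\sum_{\alpha\in\Delta}E_\alpha$ be the sum of simple root vectors. For a lower ideal $I$ of the poset $\Phi^+$, put $\mathsf H=\mathfrak b\oplus\bigoplus_{\alpha\in I}\mathfrak g_{-\alpha}$ and
$$X_I=\{gB:\operatorname{Ad}(g^{-1})N\in\mathsf H\},\qquad Y_I=\{gB:\operatorname{Ad}(g^{-1})s\in\mathsf H\}.$$
These are the regular nilpotent and the regular semisimple Hessenberg variety. The Peterson variety is $Pet=X_\Delta$. The group $S=\mathbb C^*$ acts on $X_I$ through $\sigma$, with fixed points
$$W(I)=\{w\in W: w^{-1}\Delta\subset\Phi^+\cup(-I)\}.$$

Throughout, $R$ is a subring of $\mathbb Q$. Let $\Lambda=\operatorname{Sym}_R(X^*(T)\otimes R)$, with positive-degree part $\Lambda_+$, and write $H_S^*(\mathrm{pt};R)=R[t]$. Sending a character $\lambda$ to $c_1(G\times^B\mathbb C_\lambda)$ defines ring homomorphisms
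$$\kappa:\Lambda\to H^*(X_I;R),\qquad \kappa_S:\Lambda[t]\to H_S^*(X_I;R).$$

The *bad primes* are: none in type $A$; $2$ in types $B,C,D$; $2,3$ in types $G_2,F_4,E_6,E_7$; and $2,3,5$ in type $E_8$. All other primes are *good*.

### 1.2 Previous results

Harada–Horiguchi–Masuda [HHM] proved that $H^*_S(Pet;\mathbb Q)$ is generated over $\mathbb Q[t]$ by the Schubert divisor classes $p_i$, subject to the quadrics
$$p_i\Big(\sum_j\langle\alpha_i,\alpha_j^\vee\rangle p_j-2t\Big)=0.\tag{1}$$

*In characteristic zero*, presentations for all $X_I$ were obtained in type A by Abe–Harada–Horiguchi–Masuda [AHHM]. In all types they were obtained by Abe–Horiguchi–Masuda–Murai–Sato [AHMMS], with explicit relations in [EHNT]. It is also known that $H^*(X_I;\mathbb Q)\cong H^*(Y_I;\mathbb Q)^W$ [AHHM, AHMMS, BrCh, BaCr]. Brion–Carrell [BC] describe equivariant cohomology over $\mathbb C$ as the coordinate ring of a union of lines.

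*With integer coefficients*, the best presentation I know of is due to Abe–Zeng [AZ]. It concerns only the Peterson variety of type A. They present its ordinary cohomology ring and show that it is isomorphic to $H^*(Y_\Delta;\mathbb Z)^W$. For Peterson varieties of all types, the basis dual to the cells and its multiplication rules are studied in [GMS, GS].

The characteristic zero presentations are complete intersections, and this property fails integrally. For the Peterson variety of type $A_2$, the pairing $H^2\times H^2\to H^4$ has determinant $-3$, so Poincaré duality already fails mod $3$. We therefore need both new relations and a different method.

### 1.3 New results

A *spline* on $W/W_K$ is a function $\phi:W/W_K\to\Lambda$ such that
$$\phi(\omega)\equiv\phi(s_\alpha\omega)\pmod\alpha\qquad\text{for all }\omega\in W/W_K,\ \alpha\in I.$$
Let $\mathfrak a_I\subset\Lambda$ be the ideal spanned by the sums
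$$\sum_{w\in W/W_K}\phi(w)\,w(f),\qquad K\subset\Delta,\quad \phi\text{ a spline on }W/W_K,\quad f\in\Lambda_+^{W_K}.\tag{2}$$
Finitely many of these generate the ideal: let $f$ run over generators of $\Lambda^{W_K}$ and $\phi$ over the basis given by Lemma 2.1.

**Theorem 1 (all types, all $I$).** *Suppose the bad primes are invertible in $R$. Then $\kappa$ and $\kappa_S$ are surjective, and they induce isomorphisms*
$$H^*(X_I;R)\cong\Lambda/\mathfrak a_I,\qquad H_S^*(X_I;R)\cong\Lambda[t]\big/\{g: g(t\,w^{-1}\sigma,\,t)=0\text{ for all }w\in W(I)\}.$$
*In particular, $H^*(G/B;R)\to H^*(X_I;R)$ is surjective.*

For homogeneous $f\in\Lambda$ of degree $d$, put $\hat f=f-f(\sigma)t^d$.

**Theorem 2 (Peterson varieties).** *Suppose the bad primes are invertible in $R$. Then $H_S^*(Pet;R)$ is the quotient of $\Lambda[t]$ by the ideal generated by*
$$\hat f\quad(f\in\Lambda_+^W),\qquad\qquad(\alpha+t)\,\hat f\quad\big(\alpha\in\Delta,\ f\in\Lambda_+^{W_{\Delta\setminus\{\alpha\}}}\big),$$
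*where $f$ runs over homogeneous generators of the respective invariant rings.*

Since $p_i=-\hat\varpi_i$, the quadrics (1) are the relations in which $\alpha=\alpha_i$ and $f$ is the fundamental weight $\varpi_i$.

For $GL_n$ we have $\Lambda=R[x_1,\dots,x_n]$ and $I=\{x_a-x_b:a<b\le h(a)\}$. Here $h:[n]\to[n]$ is nondecreasing with $h(a)\ge a$, and $[m]=\{1,\dots,m\}$. For $\emptyset\ne C\subset[n]$ define
$$F_C=\sum_{\iota}\ \prod_{a\in C}\ x_{\iota(a)}\,\frac{\prod_{b\in[h(a)]_\iota}(x_{\iota(a)}-x_b+t)}{\prod_{b\in[a]_\iota}(x_{\iota(a)}-x_b)}.$$
The sum is over injections $\iota:C\to[n]$ with $\iota(a)\le a$ for all $a$, and $[m]_\iota=[m]\setminus\iota(C\cap[m])$.

**Theorem 3 (type A).** *Each $F_C$ is a polynomial with integer coefficients, and*
$$H_S^*(X_I;\mathbb Z)\cong\mathbb Z[x_1,\dots,x_n,t]\big/(F_C:\emptyset\ne C\subset[n]).$$

At $t=0$, the singletons $C=\{j\}$ give $\sum_{i\le j}x_i\prod_{b=j+1}^{h(j)}(x_i-x_b)$. These are the rational relations of [AHHM].

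All these cohomology groups are free, so the presentations hold over any $R$-algebra. In particular they hold over every field of good characteristic. The next theorem shows that this range is optimal.

**Theorem 4 (sharpness).** *Let $p$ be a prime.*

(a) *The ring $H^*(Pet;\mathbb F_p)$ is generated in degree $2$ if and only if $p$ is good.*

(b) *The classes $p_i$ and the quadrics (1) at $t=0$ present $H^*(Pet;\mathbb F_p)$ if and only if $p\nmid|W|$.*

The last theorem holds with no prime inverted. Here $W$ acts by Tymoczko's dot action [T], recalled in §2.

**Theorem 5.** *In every type and for every $I$, there is a graded ring isomorphism*
$$H^*(X_I;\mathbb Z)\cong H^*(Y_I;\mathbb Z)^W$$
*compatible with restriction from $G/B$.*

With Lemma 2.2, Theorem 5 describes the integral ring combinatorially. We do not give generators and relations at bad primes.

Theorem 5 is proved by degeneration, as in [ADGH, AZ, BrCh]. Theorem 3 uses cyclic vectors to replace $X_I$ by a smooth quotient of an open subset of a vector space. We compute its Chow ring in the spirit of Ellingsrud–Strømme [ES]. Theorem 1 then follows by transfer, because $W$ has a parabolic subgroup of type A whose index involves only bad primes. Related reductions to Levi subgroups appear in [P, LPS].

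## 2. Preliminaries

We use the following known facts.

**(F1)** [P] The intersection $\Gamma_w=X_I\cap BwB/B$ is nonempty exactly when $w\in W(I)$. It is then an affine space of dimension $|\{\alpha\in I:w\alpha<0\}|$.

Hence the classes $[\overline{\Gamma_w}]$ form a basis of $H_*(X_I;\mathbb Z)$. The ring $H_S^*(X_I;R)$ is free over $R[t]$, reduces to $H^*(X_I;R)$ modulo $t$, and embeds in the equivariant cohomology of the fixed points. For the Peterson variety, $W(\Delta)$ consists of the longest elements $w_K$ of the groups $W_K$ (see [HHM, §2]), and $\dim\Gamma_{w_K}=|K|$.

**(F2)** [DPS] The variety $Y_I$ is smooth and projective. Its $T$-fixed points are the $wB$ with $w\in W$, and the tangent weights at $wB$ are $-w\alpha$ for $\alpha\in I$. For $\alpha\in I$, it contains the $T$-stable curve joining $wB$ and $ws_\alpha B$.

**(F3)** [AHMMS, Theorem 1.1] The map $\kappa$ is surjective for $R=\mathbb Q$.

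We also use standard intersection theory [F] and its equivariant version [EG]. Chow groups have integer coefficients.

### Bases of splines

For $\omega=wW_K$ put
$$D(\omega)=\{\alpha\in I:w^{-1}\alpha\in\Phi^+\setminus\Phi_K\},\qquad e_\omega=\prod_{\alpha\in D(\omega)}\alpha.$$
Thus $D(\omega)$ is the set of $\alpha\in I$ with $s_\alpha\omega>\omega$ in the Bruhat order. Call a family $(\phi_\omega)_{\omega\in W/W_K}$ of homogeneous splines *triangular* if each $\phi_\omega$ is supported on $\{\omega'\le\omega\}$ and satisfies $\phi_\omega(\omega)=\pm e_\omega$.

Let $\mathcal M$ be the ring of splines on $W$. The group $W$ acts on it by $(u\phi)(w)=\phi(wu)$. So $\mathcal M^{W_K}$ is the ring of splines on $W/W_K$, and $\mathcal M^W=\Lambda$ consists of the constant functions.

Each $f\in\Lambda$ also defines a spline $\tilde f(w)=w(f)$, and $u\tilde f=\widetilde{uf}$. These splines form a second copy $\tilde\Lambda$ of $\Lambda$ in $\mathcal M$. For a $\tilde\Lambda$-module $M$, write $\overline M=M/\tilde\Lambda_+M$.

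Consider the variety
$$Z_K=\{(\xi,gP_K)\in\mathsf H\times G/P_K:\ \xi\in\operatorname{Ad}(g)\mathfrak p_K\}.$$
Let $Z_K^\circ$ be the open subset where $\xi$ is regular semisimple. It is finite étale over an open subset of $\mathsf H$, hence smooth. Its fibre over $s$ consists of the $T$-fixed points $(s,wP_K)$. So a class $\gamma\in CH_T^*(Z^\circ_K)$ restricts to a function $W/W_K\to\Lambda$, which we also call $\gamma$.

**Lemma 2.1.**

(a) *For every $\gamma\in CH_T^*(Z_K^\circ)$, the function $\gamma$ is a spline.*

(b) *Triangular families exist for every $K$.*

(c) *Every triangular family is a $\Lambda$-basis of $\mathcal M^{W_K}$. For $K=\emptyset$ it is also a $\tilde\Lambda$-basis of $\mathcal M$.*

*Proof.* By our choice of $G$, every root is primitive in $X^*(T)$. So $\ker\alpha$ is a subtorus of $T$, and distinct positive roots are non-associate primes of $\Lambda$.

(a) Let $\alpha\in I$, and let $G_\alpha$ be the group generated by the root subgroups of $\pm\alpha$. It centralizes $\ker\alpha$, and
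$$\operatorname{Ad}(G_\alpha)\mathfrak t\subset\mathfrak t+\mathfrak g_\alpha+\mathfrak g_{-\alpha}\subset\mathsf H.$$
Hence $G_\alpha\cdot(\mathfrak t^{\rm reg}\times\{wP_K\})$ is a connected subset of $Z_K^\circ$ that is fixed pointwise by $\ker\alpha$. It contains $(s,wP_K)$ and $(s,s_\alpha wP_K)$. The values of $\gamma$ at these two points therefore agree in $H^*_{\ker\alpha}(\mathrm{pt})=\Lambda/(\alpha)$.

(b) Let $\omega=wW_K$. The part of $Z_K^\circ$ over the cell $BwP_K/P_K$ is open in a $B$-homogeneous vector bundle with fibre $\mathsf H\cap w\mathfrak p_K$. So it is smooth and irreducible. Its tangent space at $(s,wP_K)$ has the same $T$-character as $\mathfrak b+(\mathsf H\cap w\mathfrak p_K)$. The tangent space of $Z_K^\circ$ there is $\mathsf H$, so the normal weights are $-\alpha$ for $\alpha\in D(\omega)$. Take $\phi_\omega$ to be the class of the closure of this part.

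(c) Let $\phi\neq0$ be a spline, and let $\omega$ be maximal in its support. Every $\alpha\in D(\omega)$ divides $\phi(\omega)$, so $e_\omega$ does. Subtracting a multiple of $\phi_\omega$ removes $\omega$ from the support and otherwise changes only values at smaller elements. By induction the family spans, and it is independent by triangularity. For $K=\emptyset$ the same argument works over $\tilde\Lambda$, since $f\mapsto\tilde f(w)$ is an automorphism of $\Lambda$. ∎

The next lemma is the usual GKM description, in a convenient normalization.

**Lemma 2.2.** *There are isomorphisms $H_T^*(Y_I;R)\cong\mathcal M$ and $H^*(Y_I;R)\cong\overline{\mathcal M}$. The class $c_1(G\times^B\mathbb C_\lambda)$ corresponds to the constant spline $\lambda$.*

*Proof.* The Białynicki-Birula cells $Y_I\cap BwB/B$ pave $Y_I$ by affine spaces. So $H_T^*(Y_I)$ is free over $H_T^*(\mathrm{pt})$, and restriction to the fixed points is injective.

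Send a class $\psi$ to the function $w\mapsto w(\psi|_{w^{-1}B})$. This is a spline, because of the curves in (F2) and because $s_\alpha f\equiv f\pmod\alpha$ for all $f\in\Lambda$. The subring $H_T^*(\mathrm{pt})$ maps onto $\tilde\Lambda$, and the Chern classes map to constants.

By (F2), the cell $Y_I\cap Bw^{-1}B/B$ has normal weights $-w^{-1}\alpha$ for $\alpha\in D(w)$. So the classes of the cell closures form a triangular family. Lemma 2.1(c) gives surjectivity. Reducing modulo $\tilde\Lambda_+$ gives the second isomorphism. ∎

Under this isomorphism, the action of $W$ on $\overline{\mathcal M}$ is the dot action.

**Lemma 2.3.** *Let $q:\mathcal Z\to\mathbb C^m$ be a proper $\mathbb C^*$-equivariant morphism, where $\mathbb C^*$ acts linearly on $\mathbb C^m$ with negative weights. Then the inclusion $q^{-1}(0)\subset\mathcal Z$ induces isomorphisms in integral homology, cohomology and equivariant cohomology.*

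*Proof.* The action of $\mathbb R_{\ge1}$ deformation retracts $\mathcal Z$ onto the preimage of any closed ball about $0$. These preimages are compact semialgebraic sets with intersection $q^{-1}(0)$. Continuity of Čech cohomology gives the statement for cohomology. The other two statements follow from universal coefficients and the Serre spectral sequence. ∎

## 3. Proof of Theorem 5

Consider the family
$$\mathcal Y=\{(z,gB)\in\mathbb C\times G/B:\ \operatorname{Ad}(g^{-1})(N+zs)\in\mathsf H\}\longrightarrow\mathbb C.$$
Its fibre over $0$ is $X_I$. Since $N+s=\operatorname{Ad}(\exp(-N))s$, its fibre over $1$ is the translate $\exp(-N)Y_I$, which we identify with $Y_I$. Lemma 2.3 applies to the action $a\cdot(z,gB)=(z/a,\sigma(a)gB)$. We obtain a map
$$\mathrm{sp}_*:H_*(Y_I;\mathbb Z)\to H_*(\mathcal Y;\mathbb Z)\cong H_*(X_I;\mathbb Z).$$
Its dual $\mathrm{sp}^*$ is a ring homomorphism compatible with restriction from $G/B$.

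**Claim.** *The map $\mathrm{sp}_*$ is surjective.*

Fix $w\in W(I)$, and let $\mathcal Y_w$ be the scheme $\mathcal Y\cap(\mathbb C\times BwB/B)$. Its preimage under the smooth surjection $(z,b)\mapsto(z,bwB)$ is the zero scheme of
$$\mathbb C\times B\to\mathfrak b/(\mathfrak b\cap w\mathsf H),\qquad(z,b)\mapsto\operatorname{Ad}(b^{-1})(N+zs).$$
This map vanishes at $(0,1)$. Its derivative there in the $B$ direction is surjective, because $[N,\mathfrak b]$ is the nilradical of $\mathfrak b$ and $\mathfrak t\subset w\mathsf H$. So $\mathcal Y_w\to\mathbb C$ is smooth at $(0,wB)$.

Let $\mathcal V$ be the closure in $\mathcal Y$ of the unique irreducible component of $\mathcal Y_w$ through $(0,wB)$. It is proper and flat over $\mathbb C$. Near $wB$, its scheme-theoretic fibre $\mathcal V_0$ is the reduced cell $\Gamma_w$.

Since $\Gamma_w$ is irreducible, the other components of $\mathcal V_0$ lie in the boundary of the Schubert cell. They therefore lie in $\bigcup_{v<w}\Gamma_v$. Thus
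$$[\mathcal V_0]=[\overline{\Gamma_w}]+\sum_{v<w}m_v[\overline{\Gamma_v}],\qquad m_v\in\mathbb Z.$$
As $w$ varies, these classes form a basis of $H_*(X_I;\mathbb Z)$.

Finally, $[\mathcal V_0]=[\mathcal V_1]$ in $H_*(\mathcal Y;\mathbb Z)$. Indeed, both equal the cap product of the Borel–Moore class of $\mathcal V$ with the pullback of the generator of $H_c^2(\mathbb C;\mathbb Z)$. This proves the claim.

All the homology groups involved are free. So $\mathrm{sp}^*$ is injective, with torsion-free cokernel. By (F3) and Lemma 2.2, its image over $\mathbb Q$ is the image of $\Lambda=\mathcal M^W$ in $\overline{\mathcal M}$. By averaging, this is $H^*(Y_I;\mathbb Q)^W$.

Thus the image of $\mathrm{sp}^*$ and the subgroup $H^*(Y_I;\mathbb Z)^W$ are both saturated in $H^*(Y_I;\mathbb Z)$ and have the same rational span. They are equal. ∎

Tensoring with $R$, we may now identify $\kappa$ with the natural map
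$$\mathcal M^W\longrightarrow\overline{\mathcal M}^{\,W}.\tag{3}$$
Write $\operatorname{Tr}_{W_K}^{W}=\sum_{u\in W/W_K}u$ for the relative trace. The sum (2) is the constant spline $\operatorname{Tr}_{W_K}^W(\tilde f\phi)$, which lies in $\tilde\Lambda_+\mathcal M$. Hence
$$\mathfrak a_I\subset\ker\kappa.\tag{4}$$

## 4. Type A

In this section $G=GL_n$, $R=\mathbb Z$ and $V=\mathbb C^n$. The group $B$ is upper triangular, and $N$ has entries $1$ on the superdiagonal. Let $E_a$ be the span of the first $a$ basis vectors, so that
$$\mathsf H=\{\xi:\xi E_a\subset E_{h(a)}\text{ for all }a\}.$$
We regard elements of $V^*$ as row vectors. The group $B\times S$ acts on $\mathsf H\times V^*$ by
$$(b,z)\cdot(\xi,v)=(z^{-1}b\xi b^{-1},\,vb^{-1}).$$
Put $\mathbb T=T\times S$ and $A=CH^*_{\mathbb T}(\mathsf H\times V^*)=\mathbb Z[x_1,\dots,x_n,t]$.

### Step 1. A smooth model

Let $\mathcal U\subset\mathsf H\times V^*$ be the open set where the matrix $g$ with rows $v,v\xi,\dots,v\xi^{n-1}$ is invertible. Let $\Sigma$ be its complement.

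Let $\mathcal S\cong\mathbb C^n$ be the space of matrices that agree with $N$ outside the last row. The map $(\xi,v)\mapsto(g,\,g\xi g^{-1})$ is an isomorphism
$$\mathcal U\cong\{(g,y)\in G\times\mathcal S:\ g^{-1}yg\in\mathsf H\}.$$
Its inverse takes $\xi=g^{-1}yg$ and takes $v$ to be the first row of $g$. In these coordinates the action is
$$(b,z)\cdot(g,y)=\big(\sigma(z)gb^{-1},\ z^{-1}\sigma(z)y\sigma(z)^{-1}\big).$$
Thus $\mathcal U$ is a principal $B$-bundle over
$$\mathcal X=\{(gB,y)\in G/B\times\mathcal S:\ g^{-1}yg\in\mathsf H\}.$$
In particular $\mathcal X$ is smooth, and $CH^*_{\mathbb T}(\mathcal U)=CH^*_{B\times S}(\mathcal U)=CH_S^*(\mathcal X)$.

The projection $\mathcal X\to\mathcal S$ is proper, with fibre $X_I$ over $N$. The group $S$ scales the $(n,j)$ entry of $y$ by $z^{j-n-1}$. Lemma 2.3 therefore gives $H_S^*(\mathcal X)=H_S^*(X_I)$.

Moreover, $\mathcal X^S$ is finite and every point of $\mathcal X$ has a limit as $z\to\infty$. Apply the Białynicki-Birula theorem to a smooth equivariant projective completion of $\mathcal X$. It shows that $\mathcal X$ is paved by $S$-stable affine spaces. Hence the cycle map $CH_S^*(\mathcal X)\to H_S^*(\mathcal X)$ is an isomorphism.

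The localization sequence for Chow groups now reads
$$CH_*^{\mathbb T}(\Sigma)\longrightarrow A\xrightarrow{\ \kappa_S\ }H_S^*(X_I;\mathbb Z)\longrightarrow0.\tag{5}$$
The second map is $\kappa_S$ because $\mathcal U\times\mathbb C_\lambda$ descends to the pullback of $G\times^B\mathbb C_\lambda$.

### Step 2. Generators of the kernel

For $1\le k\le n$ put
$$\Sigma_k=\{(\xi,v,U)\in\mathsf H\times V^*\times\operatorname{Gr}_k(V):\ \xi U\subset U,\ v|_U=0\}.$$
The map $\bigsqcup_k\Sigma_k\to\Sigma$ is proper. It is surjective on points over every extension field of $\mathbb C$, since one can take $U=\bigcap_i\ker(v\xi^i)$. The same holds for the finite-dimensional Borel constructions, because torus bundles are Zariski locally trivial.

Pushforward is therefore surjective on equivariant Chow groups [F, Lemma 18.3]. By (5), $\ker\kappa_S$ is the sum of the images of the groups $CH_*^{\mathbb T}(\Sigma_k)$ in $A$.

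For a $k$-subset $C\subset[n]$, let $\Omega_C$ be the $B$-orbit of the coordinate subspace $E_C$. The part $\Sigma_C$ of $\Sigma_k$ over $\Omega_C$ is a vector bundle over this Schubert cell. So $CH_*^{\mathbb T}(\Sigma_C)=A\cdot[\Sigma_C]$.

It follows from the localization sequences that $CH_*^{\mathbb T}(\Sigma_k)$ is generated over $A$ by any classes $\gamma_C$ such that $\gamma_C$ is supported over $\overline{\Omega_C}$ and restricts to $[\Sigma_C]$ over $\Omega_C$. We now construct such classes.

Let $\mathcal F_C$ be the variety of chains
$$0=U_0\subset U_1\subset\dots\subset U_n,\qquad U_a\subset E_a,\qquad\dim U_a=|C\cap[a]|.$$
It is a tower of projective bundles: for each $a\in C$ one chooses a line $U_a/U_{a-1}$ in $E_a/U_{a-1}$. The map $U_\bullet\mapsto U_n$ sends $\mathcal F_C$ onto $\overline{\Omega_C}$. It is an isomorphism over $\Omega_C$, where necessarily $U_a=U_n\cap E_a$.

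On $\mathcal F_C\times\mathsf H\times V^*$, impose the conditions $\xi U_a\subset U_{h(a)}$ for $a\in C$, in increasing order of $a$. Where the earlier conditions hold, we have $\xi U_{a-1}\subset U_{h(a)}$ and $\xi U_a\subset E_{h(a)}$. So on that locus the condition for $a$ is the vanishing of an equivariant section of
$$\mathcal E_a=\operatorname{Hom}\big(U_a/U_{a-1},\,E_{h(a)}/U_{h(a)}\big)\otimes\mathbb C_{-t}.$$
Finally impose $v|_{U_n}=0$, which is the vanishing of a section of $U_n^*$.

Apply the localized top Chern classes of these sections [F, §14.1] successively to the fundamental class. This gives a class on the final zero scheme. Let $\gamma_C$ be its pushforward to $\Sigma_k$.

Over the point $E_C$, the section of $\mathcal E_a$ consists of the matrix entries $\xi_{ba}$ with $b\le h(a)$ and $b\notin C$. The last section consists of the entries $v_a$ with $a\in C$. These are distinct coordinates on $\mathsf H\times V^*$, and together they cut out the fibre of $\Sigma_k$. By $B$-equivariance, all the sections are transverse to zero over $\Omega_C$. Hence $\gamma_C$ restricts to $[\Sigma_C]$, as required.

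The image of $\gamma_C$ in $A$ is
$$\int_{\mathcal F_C}c_{\rm top}(U_n^*)\prod_{a\in C}c_{\rm top}(\mathcal E_a).$$
The fixed points of $\mathcal F_C$ correspond to the injections $\iota$ in the definition of $F_C$, by $U_a=E_{\iota(C\cap[a])}$. At such a point the weights are as follows:

- for the tangent space: $x_b-x_{\iota(a)}$, with $a\in C$ and $b\in[a]_\iota$;
- for $\mathcal E_a$: $x_b-x_{\iota(a)}-t$, with $b\in[h(a)]_\iota$;
- for $U_n^*$: $-x_{\iota(a)}$, with $a\in C$.

By the localization formula, the integral equals $\pm F_C$. So $F_C\in A$, and the $F_C$ generate $\ker\kappa_S$. **This proves Theorem 3.** ∎

### Step 3. The relations are traces

**Proposition 4.1.** *For $G=GL_n$ and any $R\subset\mathbb Q$, the map $\kappa$ is surjective with kernel $\mathfrak a_I$.*

*Proof.* By flatness we may take $R=\mathbb Z$. By Theorem 3 and (4), it suffices to show that $F_C|_{t=0}\in\mathfrak a_I$. Setting $t=0$ amounts to restricting from $\mathbb T$ to $T$.

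Let $k=|C|$, and choose $K$ with $W_K=\mathfrak S_k\times\mathfrak S_{n-k}$. Then $Z_K=\{(\xi,U):\xi U\subset U\}$, and $\Sigma_k$ is the subbundle $U^\perp$ of the trivial bundle $Z_K\times V^*$. So $\gamma_C$ is the pullback of some $\gamma\in CH_*^T(Z_K)$. Therefore $\pm F_C|_{t=0}$ is the pushforward of $c_k(U^*)\cap\gamma$ to $CH_T^*(\mathsf H)=\Lambda$.

We compute this pushforward by restricting to the $T$-fixed point $s\in\mathsf H$. Since $Z_K\to\mathsf H$ is finite étale near $s$, we get
$$F_C|_{t=0}=\pm\sum_{w\in W/W_K}\gamma(w)\,w(x_1\cdots x_k).$$
By Lemma 2.1(a), this has the form (2). ∎

## 5. Proof of Theorem 1

Assume that the bad primes are invertible in $R$. Let $J\subset\Delta$, and let $M$ be a $\tilde\Lambda$-module with a compatible action of $W_J$. Put
$$\mathcal T_J(M)=\sum_{K\subset J}\operatorname{Tr}_{W_K}^{W_J}\big(\tilde\Lambda_+^{W_K}\cdot M^{W_K}\big),\qquad\Theta_J(M)=M^{W_J}/\mathcal T_J(M).$$
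Call $M$ *$J$-exact* if the natural map $\Theta_J(M)\to\overline M^{\,W_J}$ is an isomorphism.

We have $\Theta_\Delta(\mathcal M)=\Lambda/\mathfrak a_I$. By (3), the non-equivariant part of Theorem 1 says exactly that $\mathcal M$ is $\Delta$-exact. For $GL_n$ this is Proposition 4.1.

**Lemma 5.1.** *If $\mathcal M$ is $J$-exact and $d=|W/W_J|$ is invertible in $R$, then $\mathcal M$ is $\Delta$-exact.*

*Proof.* The map $\tau=d^{-1}\operatorname{Tr}_{W_J}^W$ retracts $W_J$-invariants onto $W$-invariants, both in $\mathcal M$ and in $\overline{\mathcal M}$. By transitivity of traces, it sends $\mathcal T_J(\mathcal M)$ into $\mathcal T_\Delta(\mathcal M)$.

An element of $\overline{\mathcal M}^{\,W}$ has a lift $m\in\mathcal M^{W_J}$, and $\tau(m)$ is then a $W$-invariant lift. If $m\in\mathcal M^W$ maps to zero, then $m\in\mathcal T_J(\mathcal M)$, so $m=\tau(m)\in\mathcal T_\Delta(\mathcal M)$. ∎

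Every module is $\emptyset$-exact. This settles types $G_2$ and $F_4$, where $|W|$ is invertible in $R$.

**Lemma 5.2.** *In types $B_n,C_n,D_n,E_n$ there are a subset $J\subset\Delta$ and an $R$-basis $y_1,\dots,y_n$ of $X^*(T)\otimes R$ such that*

- *$J=\{y_i-y_{i+1}:i<n\}$;*
- *$W_J=\mathfrak S_n$ acts by permuting the $y_i$;*
- *$|W/W_J|$ is invertible in $R$.*

*Proof.* In types $B,C,D$ use the standard coordinates. They form a basis because $2$ is invertible, and the index is $2^n$ or $2^{n-1}$.

In type $E_n$, label the simple roots so that $\alpha_1,\dots,\alpha_{n-1}$ form a chain $J$ and $\alpha_n$ is adjacent to $\alpha_3$. Define the $y_i$ by
$$y_3=-\tfrac13(\alpha_1+2\alpha_2+\alpha_n),\qquad y_i-y_{i+1}=\alpha_i\quad(i<n).$$
They form a basis because $3$ is invertible. For $j<n$ one computes $\langle y_3,\alpha_j^\vee\rangle=\delta_{j,3}-\delta_{j,2}$. It follows that $\langle y_i,\alpha_j^\vee\rangle=\delta_{i,j}-\delta_{i,j+1}$ for all $i$, so $s_{\alpha_j}$ acts as the transposition $(j,j+1)$. For $n=6,7,8$, the index $|W|/n!$ is $2^3 3^2$, $2^6 3^2$ and $2^7 3^3 5$ respectively. ∎

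**Lemma 5.3.** *Let $0\to M'\to M\to M''\to0$ be an exact sequence of $\tilde\Lambda$-modules with compatible $W_J$-actions. Suppose that $M''$ is free over $\tilde\Lambda$, and that $M^{W_K}\to(M'')^{W_K}$ is surjective for all $K\subset J$. If $M'$ and $M''$ are $J$-exact, so is $M$.*

*Proof.* The surjectivity hypothesis shows that $\mathcal T_J(M)$ maps onto $\mathcal T_J(M'')$. Hence the top row of the following diagram is exact. The bottom row is exact because $M''$ is free.
$$\begin{array}{ccccccccc}&&\Theta_J(M')&\to&\Theta_J(M)&\to&\Theta_J(M'')&\to&0\\&&\downarrow&&\downarrow&&\downarrow\\0&\to&\overline{M'}^{\,W_J}&\to&\overline M^{\,W_J}&\to&\overline{M''}^{\,W_J}\end{array}$$
The snake lemma finishes the proof. ∎

**Proposition 5.4.** *For $J$ as in Lemma 5.2, the module $\mathcal M$ is $J$-exact.*

*Proof.* List the minimal length representatives $v_1,\dots,v_d$ of $W/W_J$ in order of nondecreasing length. Let $M_j\subset\mathcal M$ consist of the splines supported on $v_1W_J\cup\dots\cup v_jW_J$. These are $W_J$-stable ideals, with $M_0=0$ and $M_d=\mathcal M$.

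Fix $j$ and put
$$v=v_j,\qquad e=e_{vW_J},\qquad I_v=\Phi_J^+\cap v^{-1}I.$$
Since $v\Phi_J^+\subset\Phi^+$, the map $v:\Phi_J^+\to\Phi^+$ preserves order. So $I_v$ is a lower ideal of $\Phi_J^+$.

Let $\mathcal N$ be the ring of $\Lambda$-valued splines on $W_J$ for the ideal $I_v$. By Lemma 5.2, this is precisely a spline ring for $GL_n$ over $R$. It is therefore $J$-exact by Proposition 4.1, and free over $\tilde\Lambda$ by Lemma 2.1.

Let $\phi\in M_j$ and $u\in W_J$. For $\alpha\in D(vW_J)$, the element $s_\alpha vu$ lies in a later coset, so $\alpha$ divides $\phi(vu)$. We may therefore define
$$q(\phi)(u)=v^{-1}\big(\phi(vu)/e\big).$$
For $\beta\in I_v$, the root $v\beta\in I$ divides $\phi(vu)-\phi(vs_\beta u)$, and it does not divide $e$. Hence $q(\phi)\in\mathcal N$. The map $q:M_j\to\mathcal N$ is $\tilde\Lambda$-linear and $W_J$-equivariant, and its kernel is $M_{j-1}$.

It remains to check that $M_j^{W_K}\to\mathcal N^{W_K}$ is surjective for each $K\subset J$. Take a triangular family $(\phi_\omega)$ on $W/W_K$. Let $u\in W_J$ and $\omega=vuW_K$. Then $\phi_\omega\in M_j$, because the projection $W/W_K\to W/W_J$ preserves Bruhat order.

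Left multiplication by $v$ identifies the Bruhat orders on $W_J/W_K$ and $vW_J/W_K$. So $q(\phi_\omega)$ is supported on cosets $\le uW_K$. Since $W_J$ preserves $\Phi^+\setminus\Phi_J$, we also have
$$D(\omega)=D(vW_J)\ \sqcup\ v\{\beta\in I_v:\ u^{-1}\beta\in\Phi_J^+\setminus\Phi_K\}.$$
Thus the $q(\phi_\omega)$ form a triangular family on $W_J/W_K$.

The image $q(M_j^{W_K})$ is stable under multiplication by constants in $\Lambda$. By Lemma 2.1(c), it is all of $\mathcal N^{W_K}$. Lemma 5.3 and induction on $j$ complete the proof. ∎

By Lemma 5.1, $\mathcal M$ is $\Delta$-exact in every type. That is, $\kappa$ is surjective with kernel $\mathfrak a_I$.

Surjectivity of $\kappa_S$ follows from the graded Nakayama lemma. The restriction of $\kappa_S(g)$ to the fixed point $wB$ is $g(t\,w^{-1}\sigma,t)$, so (F1) gives the stated kernel. **This proves Theorem 1.** ∎

## 6. Peterson varieties

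In this section $I=\Delta$, unless stated otherwise.

### Proof of Theorem 2

Let $\mathfrak c_K\subset\Lambda$ be the ideal generated by $\Lambda_+^{W_K}$. We first show that
$$\mathfrak c_{K\cap K'}=\mathfrak c_K+\mathfrak c_{K'}.\tag{6}$$

The maps $\Lambda\to H^*(G/B;R)\to H^*(P_K/B;R)$ are surjective. For the first map this is Theorem 1 with $I=\Phi^+$, or Borel's classical theorem. Let $L_K$ be the Levi subgroup of $P_K$. The Leray–Hirsch theorem for $L_K/T\to BT\to BL_K$ shows that the kernel of the composite is generated by the image of $H^{>0}(BL_K;R)$. This image lies in $\Lambda_+^{W_K}$.

Conversely, $\Lambda_+^{W_K}$ maps to zero rationally, hence also in the torsion-free group $H^*(P_K/B;R)$. So the kernel is $\mathfrak c_K$. Therefore $\mathfrak c_K/\mathfrak c_\Delta\subset H^*(G/B;R)$ is the span of the Schubert classes indexed by $W\setminus W_K$. As $W_K\cap W_{K'}=W_{K\cap K'}$, equation (6) follows.

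Next we write down triangular families. Let $\omega\in W/W_K$ and $D=D(\omega)\subset\Delta$. Let $O$ be the orbit of $\omega$ under $W_{\Delta\setminus D}$. Define $\phi_\omega$ to be $e_\omega$ on $O$ and $0$ elsewhere.

This is a spline: each $\alpha\in D$ divides all its values, and $O$ is stable under $s_\alpha$ for $\alpha\in\Delta\setminus D$. No simple reflection of $W_{\Delta\setminus D}$ raises $\omega$, so $\omega$ is the greatest element of $O$. Hence the family $(\phi_\omega)$ is triangular.

By Lemma 2.1(c), the ideal $\mathfrak a_\Delta$ is generated by the elements
$$\Big(\prod_{\alpha\in D}\alpha\Big)\sum_{wW_K\in O}w(f),\qquad f\in\Lambda_+^{W_K}.$$
The sum over $O$ is invariant under $W_{\Delta\setminus D}$, so it lies in $\mathfrak c_{\Delta\setminus D}$. For $D\neq\emptyset$, equation (6) gives $\mathfrak c_{\Delta\setminus D}=\sum_{\alpha\in D}\mathfrak c_{\Delta\setminus\{\alpha\}}$. Therefore
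$$\ker\kappa=\mathfrak a_\Delta\subset\mathfrak c_\Delta+\sum_{\alpha\in\Delta}\alpha\,\mathfrak c_{\Delta\setminus\{\alpha\}}.\tag{7}$$

Let $\mathcal J$ be the ideal in Theorem 2. We check that its generators vanish at every fixed point $w_K$. For $f\in\Lambda_+^W$ this is clear. For $(\alpha+t)\hat f$ there are two cases:

- if $\alpha\notin K$, then $w_K$ fixes $f$, so $\hat f$ vanishes;
- if $\alpha\in K$, then $-w_K\alpha$ is a simple root, so $\alpha+t$ vanishes.

Thus $\mathcal J\subset\ker\kappa_S$.

Conversely, let $g\in\ker\kappa_S$ be homogeneous. By (7), $g=g_1+tg_2$ with $g_1\in\mathcal J$ and $g_2$ homogeneous. Since $t$ is not a zero divisor on $H_S^*(Pet;R)$, we have $g_2\in\ker\kappa_S$. By induction on degree, $g\in\mathcal J$. ∎

### Proof of Theorem 4

Put $r=|\Delta|$. The closures of the one-dimensional cells of $Pet$ are the Schubert curves of $G/B$. So $H^2(Pet;\mathbb Z)=H^2(G/B;\mathbb Z)$ is the weight lattice, with basis $p_1,\dots,p_r$.

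**(a)** If $p$ is good, apply Theorem 1.

Suppose $p$ is bad. For $K\subset\Delta$, the subvariety $Pet\cap P_K/B$ is the Peterson variety of $\Phi_K$. It is a union of cells, so restriction to it is surjective in cohomology. It therefore suffices to treat one subdiagram.

Every Dynkin diagram for which $p$ is bad contains a subdiagram listed for $p$ in the following table. Here $\epsilon$ is the exponent of the weight lattice modulo the root lattice, and $m_\alpha=|W/W_{\Delta\setminus\{\alpha\}}|$.

| $p$ | type | $\epsilon$ | the indices $m_\alpha$ |
|---|---|---|---|
| 2 | $B_2$ | 2 | 4 |
| 2 | $D_4$ | 2 | 8, 24 |
| 2, 3 | $G_2$ | 1 | 6 |
| 3 | $F_4$ | 1 | 24, 96 |
| 3 | $E_6$ | 3 | 27, 72, 216, 720 |
| 5 | $E_8$ | 1 | 240, 2160, 6720, 17280, 60480, 69120, 241920, 483840 |

We may assume that $\Phi$ is one of these. In each case $p\epsilon$ divides every $m_\alpha$.

Work over $\mathbb Z$, and use Theorem 5 to identify $H^*(Pet)$ with $\overline{\mathcal M}^{\,W}$. By Lemma 2.1, the part of $\overline{\mathcal M}$ of polynomial degree $r$ has rank one, since $D(w)=\Delta$ only for $w=1$. Its invariants form the nonzero group $H^{2r}(Pet)$. So $W$ acts trivially on this part, and it equals $H^{2r}(Pet)\cong\mathbb Z$.

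For $\alpha\in\Delta$, let $\delta_\alpha$ be the spline equal to $\alpha$ on $W_{\Delta\setminus\{\alpha\}}$ and to $0$ elsewhere. Its trace from $W_{\Delta\setminus\{\alpha\}}$ to $W$ is the constant $\alpha$. So for $\eta\in H^{2r-2}(Pet)$ we have
$$\alpha\,\eta=\operatorname{Tr}_{W_{\Delta\setminus\{\alpha\}}}^W(\delta_\alpha\eta)=m_\alpha\,\delta_\alpha\eta\ \in\ p\epsilon\,H^{2r}(Pet).$$

For any $\lambda\in H^2(Pet)$, the class $\epsilon\lambda$ is an integer combination of simple roots. Hence $\lambda\eta\in p\,H^{2r}(Pet)$. Since $r\ge2$, the top class of $H^*(Pet;\mathbb F_p)$ is not a polynomial in classes of degree $2$.

**(b)** The relations (1) hold integrally, because the cohomology is torsion-free. So there is a ring homomorphism
$$\mathbb F_p[p_1,\dots,p_r]\Big/\Big(p_i\sum_j\langle\alpha_i,\alpha_j^\vee\rangle p_j\ :\ 1\le i\le r\Big)\longrightarrow H^*(Pet;\mathbb F_p).\tag{8}$$
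As in [HHM], consider the support of a common zero of the quadrics. This shows that they have a nonzero common zero over $\overline{\mathbb F}_p$ exactly when $p$ divides a principal minor of the Cartan matrix. There are three cases.

*Suppose $p\nmid|W|$.* The principal minor indexed by $K$ is the index of connection of $\Phi_K$, which divides $|W_K|$. So the quadrics form a regular sequence, and both sides of (8) have dimension $2^r$. The prime $p$ is good, so (8) is surjective by (a). It is therefore an isomorphism.

*Suppose $p$ is bad.* Then (8) is not surjective, by (a).

*Suppose $p$ is good and divides $|W|$.* Then the type is neither $G_2$ nor $F_4$. So $W$ has a parabolic subgroup $\mathfrak S_n$ of index prime to $p$: this is $W$ itself in type A, and is given by Lemma 5.2 otherwise. Hence $p\le n$, and the diagram contains $A_{p-1}$, whose Cartan determinant is $p$. The left side of (8) is then infinite-dimensional, so (8) is not injective. ∎
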